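\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\cone}[1]{\mathcal{C}^{\mathrm{ort}}_{#1}(X)}

\title[Cones of orthogonal Shimura subvarieties and averaging]
{Cones of orthogonal Shimura subvarieties and averaging over lattice points}
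\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zuffetti showed that, for large $r$, the classes of the $r$-dimensional
orthogonal Shimura subvarieties of an orthogonal Shimura variety accumulate
along the products of powers of the K\"ahler class with non-zero classes of
larger such subvarieties. We give an elementary proof, based on Riemann sums
and the Hahn--Banach theorem. It needs neither Ratner's theory nor
intersection cohomology. It works for all $r\ge2$, and it shows that the
non-vanishing hypothesis is always satisfied.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The special cycles of an orthogonal Shimura variety span natural subcones of
its cones of effective cycles. To understand the shape of these subcones, one
asks where their generating rays accumulate. Bruinier and M\"oller~\cite{BM}
answered this question for divisors, and their answer was made quantitative
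in~\cite{BBFW}. Special cycles of codimension~$2$ are treated in~\cite{Z1}.
These works rely on Fourier coefficients of modular forms.

In~\cite{Z2} Zuffetti considered the irreducible components of special cycles
in higher codimension, and found a family of accumulation rays by means of
homogeneous dynamics. The purpose of this article is to obtain these rays by
an elementary argument.

We first fix the notation. Let $(V,q)$ be a rational quadratic space of
signature $(n,2)$, let $G=\SO(V,q)$, and let
$\Gamma\subset G(\QQ)\cap G(\RR)^+$ be an arithmetic subgroup. It may have
torsion, and it need not be a congruence subgroup. Let $\cD$ be the Hermitian
symmetric domain of negative definite planes in $V_\RR$, with an invariant
K\"ahler form~$\omega$. The quotient $X=\Gamma\backslash\cD$ is an
\emph{orthogonal Shimura variety}. If $U\subseteq V$ is a rational subspace of
signature $(r,2)$ with $r\ge1$, then the negative planes in $U_\RR$ project
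onto an $r$-dimensional subvariety $Z_U$ of~$X$, called an
\emph{orthogonal Shimura subvariety}.

\begin{defi}[\cite{Z2}]
We write $\cone{r}$ for the cone in $H^{2(n-r)}(X,\RR)$ spanned by the classes
of the orthogonal Shimura subvarieties of dimension~$r$. A ray $R$ is an
\emph{accumulation ray} of $\cone{r}$ if there are such subvarieties $Z_j$,
with pairwise different classes, for which $\RR_{\ge0}\cdot[Z_j]\to R$.
\end{defi}

Here rays converge if their unit vectors do, for some norm on the cohomology.

\begin{thm}\label{thm:main}
Let $Z$ be an orthogonal Shimura subvariety of $X$ of dimension $r'$, and let
$2\le r<r'$. The class $[\omega]^{r'-r}\wedge[Z]$ is non-zero, and it spans an
accumulation ray of $\cone{r}$.
\end{thm}

This contains \cite[Theorem~1.2]{Z2}, where it is assumed that $[Z]\neq0$ and
$r>(n+1)/2$. Indeed, the latter inequality and $r<n$ force $r\ge3$.

The proof in~\cite{Z2} starts from the equidistribution theorem of Clozel and
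Ullmo~\cite{CU}, which depends on Ratner's measure classification. It
identifies the limit measures through Fiori's classification of Shimura
subvarieties~\cite{Fi}, and passes to cohomology using \cite{KM} and~\cite{TT}.
It then invokes the divergence of volumes and the Hard Lefschetz Theorem for
intersection cohomology.

Those equidistribution theorems control \emph{every} sequence of subvarieties,
whereas Theorem~\ref{thm:main} asks for \emph{one} sequence, and only up to
scalars. We find one as follows. Write $Z=Z_W$, and let $\cP$ be the manifold
of real subspaces of $W_\RR$ of signature $(r,2)$. Riemann sums express the
invariant measure of $\cP$ as a limit of positive combinations of counting
measures on orbits of rational points. This measure is ergodic, so it is
already a limit of multiples of \emph{single} orbits. Each orbit gives one
irreducible subvariety $Z_j\subset Z$, and we obtain
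\begin{equation}\label{eq:intro}
c_j\,[Z_j]\longrightarrow[\omega]^{r'-r}\wedge[Z]
\qquad\text{for some $c_j>0$ with $c_j\to0$.}
\end{equation}
All test functions have compact support, so we never compute a volume or rule
out escape of mass. The limit in~\eqref{eq:intro} is non-zero because two
general hyperplanes do not meet on the Baily--Borel boundary.

Apart from textbook facts, we use two classical theorems.
\begin{itemize}
\item An arithmetic subgroup of a semisimple $\QQ$-group has finite covolume in
the group of real points~\cite{BHC}.
\item The variety $X$ is Zariski open in a projective variety $\overline X$, and
$\overline X\setminus X$ has dimension at most~$1$; see~\cite{BB}
and~\cite[Section~5]{GHS}.
\end{itemize}

The individual ideas have earlier sources. Tayou and Tholozan~\cite{TT} prove
equidistribution on average by counting positive definite sublattices, and
they turn to Ratner's theory for finer families. The step from an average to
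one of its terms is a form of Milman's converse to the Krein--Milman
Theorem~\cite{Ph}, and the same mechanism underlies Shnirelman's quantum
ergodicity theorem~\cite{Sh}. Lemma~\ref{lem:ergodic} is a case of Moore's
theorem~\cite{Mo}, which we prove by Mautner's argument~\cite{Ma}.
Lemma~\ref{lem:crofton} computes an instance of the invariant forms of
\cite{KM} and~\cite{TT}. Van der Geer and Katsura~\cite{GK} used the dimension
of the boundary to show that powers of the Hodge class do not vanish, and
Proposition~\ref{prop:nonzero} adapts their idea. Our contribution is to
combine these ideas into a proof of Theorem~\ref{thm:main}.

Section~\ref{sec:setup} contains the preliminaries. We prove~\eqref{eq:intro}
in Section~\ref{sec:equi} and Theorem~\ref{thm:main} in
Section~\ref{sec:cones}.

\section{Orthogonal Shimura varieties and their subvarieties}\label{sec:setup}

Since $2\le r<r'\le n$ in Theorem~\ref{thm:main}, we assume $n\ge3$. We denote
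the bilinear form of $V$ by $(\cdot\,,\cdot)$ and fix a $\Gamma$-stable lattice
$\Lambda\subset V$. Rational subspaces are identified with their real spans,
and $\Gamma_U$ denotes the stabilizer of a subspace $U$ in~$\Gamma$.

The complex structure of $\cD$ comes from its identification with one component
of
\[
\{[\zeta]\in\PP(V_\CC):(\zeta,\zeta)=0,\ (\zeta,\bar\zeta)<0\}.
\]
As $\cD$ is irreducible, $\omega$ is a multiple of the Bergman form. It is
therefore invariant under all holomorphic automorphisms. For a real subspace
$U$ of signature $(r,2)$, the set $\cD_U=\{z\in\cD:z\subset U\}$ is a closed
connected complex submanifold of dimension~$r$, and it determines~$U$.

\begin{lemma}\label{lem:finite}
Let $C\subset\cD$ be compact.
\begin{enumerate}[label=(\roman*)]
\item For every $b>0$, the vectors $v\in V_\RR$ with $q(v)\le b$ that are
orthogonal to some $z\in C$ form a bounded set.
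\item If $U$ is rational, then $\cD_{U'}$ meets $C$ for only finitely many
$U'\in\Gamma U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reversing the sign of $q$ on $z$ and keeping it on $z^\perp$ gives a positive
definite form that depends continuously on $z$. It agrees with $q$ on
$z^\perp$, and (i) follows. For (ii), choose a basis $v_1,\dots,v_k\in\Lambda$
of $U^\perp$. If $\cD_{\gamma U}$ meets $C$, then by (i) the lattice vectors
$\gamma v_i$ lie in a fixed bounded set. These vectors determine $\gamma U$.
\end{proof}

For rational $U$, the preimage of $Z_U$ in $\cD$ is thus a locally finite union
of submanifolds. We denote its current of integration by
\[
\delta_U(\phi)=\sum_{U'\in\Gamma U}\int_{\cD_{U'}}\phi ,
\]
where $\phi$ is a \emph{test form} of degree $2r$, that is, a smooth form on
$\cD$ with compact support.

A form on the orbifold $X$ means a $\Gamma$-invariant form on~$\cD$. The
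cohomology of $X$ is finite-dimensional, and Poincar\'e duality identifies
$H^{2(n-r)}(X,\RR)$ with the dual of $H^{2r}_c(X,\RR)$. The class $[Z_U]$ is the
functional $\eta\mapsto\int_{Z_U}\eta$ on closed $2r$-forms with compact
support in~$X$. Given such a form $\eta$, choose $\chi\in C_c^\infty(\cD)$ with
$\sum_{\gamma\in\Gamma}\chi\circ\gamma=1$ on the support of~$\eta$. Then
\begin{equation}\label{eq:unfold}
\int_{Z_U}\eta=e_U\cdot\delta_U(\chi\eta),
\end{equation}
where $e_U\ge1$ is the order of the stabilizer in $\Gamma$ of a general point
of~$\cD_U$. Indeed, the values of $\chi$ on the orbit of such a point in the
support of $\eta$ add up to~$1/e_U$. If one prefers the orbifold class
$[Z_U]/e_U$, it suffices to replace every $e_U$ by~$1$ in what follows.

\section{Equidistribution by averaging}\label{sec:equi}

In this section $W\subseteq V$ is a rational subspace of signature $(r',2)$. We
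fix $1\le r<r'$ and put $d=r'-r$. Let $H$ be the identity component of
$\OO(W_\RR)$, acting trivially on $W^\perp$. By~\cite{BHC}, the subgroup
$\Gamma\cap H$ of $\Gamma_W$ has finite covolume in~$H$.

\subsection{Measures on the space of subdomains}

Let $\cP$ be the manifold of real subspaces $U\subset W_\RR$ of signature
$(r,2)$. By Witt's Theorem $\OO(W_\RR)$ acts transitively on~$\cP$. So does $H$,
because the stabilizer of $U$ contains reflections in vectors of both signs,
and hence meets every component of $\OO(W_\RR)$. We record two compactness
properties.
\begin{enumerate}[label=(P\arabic*)]
\item If $C\subset\cD_W$ is compact, then so is
$\{U\in\cP:\cD_U\cap C\neq\emptyset\}$. In fact this set is closed in the
Grassmannian, since an $(r+2)$-dimensional subspace of $W_\RR$ containing a
negative plane has signature $(r,2)$.
\item If $S\subset\cP$ is compact, then some compact $C\subset\cD_W$ meets
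$\cD_U$ for all $U\in S$. To see this, write $S\subset AU_0$ with $A\subset H$
compact, and take $C=Az_0$ with $z_0\in\cD_{U_0}$.
\end{enumerate}

For a rational $U\in\cP$ we consider the counting measure of its orbit,
\[
\nu_U(f)=\sum_{U'\in\Gamma_WU}f(U'),\qquad f\in C_c(\cP).
\]
The sum is finite by (P2) and Lemma~\ref{lem:finite}(ii). All functions are
taken to be real-valued.

We next construct an invariant measure on~$\cP$. For $\vv\in W_\RR^d$ let
$q(\vv)=\frac12\big((v_i,v_j)\big)_{i,j}$. If this matrix is positive definite,
then the orthogonal complement $\vv^\perp$ in $W_\RR$ belongs to~$\cP$. Fix a
non-zero continuous function $\psi\ge0$ with compact support in the open cone
of positive definite $d\times d$ matrices. For $f\in C_c(\cP)$ put
\[
\tilde f(\vv)=\psi\big(q(\vv)\big)\,f(\vv^\perp)
\]
if $q(\vv)$ is positive definite, and $\tilde f(\vv)=0$ otherwise. The function
$\tilde f$ is continuous, and it has compact support by (P2) and
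Lemma~\ref{lem:finite}(i). We define
\[
\mu(f)=\int_{W_\RR^d}\tilde f(\vv)\,d\vv ,
\]
where the Lebesgue measure $d\vv$ gives covolume $1$ to $(\Lambda\cap W)^d$.
This is a non-zero $\OO(W_\RR)$-invariant Radon measure on the homogeneous
space~$\cP$. Its null sets are therefore the sets whose preimage in $H$ is Haar
null. In particular, $\mu$ has full support and no atoms.

\begin{lemma}\label{lem:average}
If $f\in C_c(\cP)$ and $\mu(f)>0$, then $\nu_U(f)>0$ for some rational
$U\in\cP$.
\end{lemma}

\begin{proof}
Riemann sums converge to the integral. Hence, for a large integer $N$, the sum
of $\tilde f$ over the $\Gamma_W$-stable set $\frac1N(\Lambda\cap W)^d$ is
positive. It has finitely many non-zero terms, so the sum over some orbit
$\Gamma_W\vv$ is positive. On this orbit $\psi\circ q$ is a positive constant.
The subspace $U=\vv^\perp$ is rational, and taking orthogonal complements maps
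$\Gamma_W\vv$ onto $\Gamma_WU$ with fibres of one and the same finite
cardinality. The sum over the orbit is thus a positive multiple of $\nu_U(f)$.
\end{proof}

\begin{lemma}\label{lem:ergodic}
Every $\Gamma_W$-invariant $F\in L^\infty(\cP,\mu)$ is constant.
\end{lemma}

\begin{proof}
Fix $U_0\in\cP$. The function $\xi(h)=F(hU_0)$ lies in
$L^2\big((\Gamma\cap H)\backslash H\big)$, on which $H$ acts unitarily by right
translations. It is enough to show that $H$ fixes~$\xi$.

Choose isotropic vectors $e_+,e_-\in U_0$ with $(e_+,e_-)=1$, and let $E$ be
their orthogonal complement in $W_\RR$. For $t>0$ let $a_t\in H$ multiply
$e_\pm$ by $t^{\pm1}$ and act trivially on~$E$. It preserves $U_0$, so it
fixes~$\xi$. Identify the Lie algebra of $H$ with $\bigwedge^2W_\RR$ by
$(x\wedge y)(w)=(y,w)x-(x,w)y$. For $Y\in e_\pm\wedge E$ we have
\[
\|\exp(Y)\xi-\xi\|=\|a_t\exp(Y)a_t^{-1}\xi-\xi\|=\|\exp(t^{\pm1}Y)\xi-\xi\| .
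\]
Letting $t^{\pm1}\to0$ shows that $\exp(Y)$ fixes~$\xi$. The subspaces
$e_+\wedge E$ and $e_-\wedge E$ generate the Lie algebra, because
\[
[e_+\wedge x,\,e_-\wedge y]=y\wedge x+(x,y)\,e_-\wedge e_+
\qquad\text{for $x,y\in E$.}
\]
As $H$ is connected, it fixes~$\xi$.
\end{proof}

\subsection{Equidistribution of single orbits}

The next result is the key step.

\begin{prop}\label{prop:single}
There are rational subspaces $U_j$, all lying in a compact subset of $\cP$, and
positive numbers $b_j\to0$, such that
\[
b_j\,\nu_{U_j}(f)\longrightarrow\mu(f)\qquad\text{for every $f\in C_c(\cP)$.}
\]
\end{prop}

\begin{proof}
Let $B\subset C_c(\cP)$ be the span of the functions $f-f\circ\gamma$, with
$f\in C_c(\cP)$ and $\gamma\in\Gamma_W$. Every $\nu_U$ vanishes on~$B$. An
element of $L^\infty(\mu)=L^1(\mu)^*$ that annihilates $B$ is
$\Gamma_W$-invariant, hence constant by Lemma~\ref{lem:ergodic}. By the
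Hahn--Banach Theorem, every $f\in C_c(\cP)$ with $\mu(f)=0$ lies in the
$L^1$-closure of~$B$.

Fix $f_0\ge0$ in $C_c(\cP)$ with $\mu(f_0)=1$. Given
$f_1,\dots,f_k\in C_c(\cP)$ and $\varepsilon>0$, we can therefore find
$g_1,\dots,g_k\in C_c(\cP)$ with
\[
f_i-\mu(f_i)f_0-g_i\in B\qquad\text{and}\qquad\sum_i\mu(|g_i|)<\varepsilon .
\]
Lemma~\ref{lem:average}, applied to $\varepsilon f_0-\sum_i|g_i|$, provides a
rational $U$ such that $\sum_i\nu_U(|g_i|)<\varepsilon\,\nu_U(f_0)$. In
particular $\nu_U(f_0)>0$, and
\[
\left|\frac{\nu_U(f_i)}{\nu_U(f_0)}-\mu(f_i)\right|
=\frac{|\nu_U(g_i)|}{\nu_U(f_0)}<\varepsilon\qquad\text{for $i=1,\dots,k$.}
\]
So $\mu$ is in the vague closure of the positive multiples of the
measures~$\nu_U$. The vague topology on positive Radon measures on $\cP$ is
metrizable, and we obtain a sequence $b_j\nu_{U_j}\to\mu$ with $b_j>0$.

Since $\mu$ has full support, each non-empty open set meets $\Gamma_WU_j$ for
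all large~$j$. Moving $U_j$ within its orbit, we may thus assume that the $U_j$
lie in a compact set. Moreover, if $f\ge0$ in $C_c(\cP)$ equals $1$ on a
non-empty open set, then $\nu_{U_j}(f)\ge1$ for large $j$, whence
$\limsup b_j\le\mu(f)$. As $\mu$ has no atoms, $\mu(f)$ can be made arbitrarily
small. Hence $b_j\to0$.
\end{proof}

\subsection{Passing to currents and to cohomology}

For a test form $\phi$ of degree $2r$ on $\cD_W$ and $U\in\cP$, put
\[
\widehat\phi(U)=\int_{\cD_U}\phi .
\]
The function $\widehat\phi$ is continuous, as
$\widehat\phi(hU)=\int_{\cD_U}h^*\phi$ for $h\in H$. It has compact support
by~(P1).

\begin{lemma}\label{lem:crofton}
There is a constant $\kappa>0$ such that
$\mu(\widehat\phi)=\kappa\int_{\cD_W}\omega^d\wedge\phi$ for all~$\phi$.
\end{lemma}

\begin{proof}
The functional $T(\phi)=\mu(\widehat\phi)$ is a current of bidegree $(d,d)$ on
$\cD_W$. It is invariant under all elements of $\OO(W_\RR)$ that act
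holomorphically. In particular it equals its convolution with a bump function
of integral $1$ on~$H$. Since $H$ is transitive on $\cD_W$, it follows that $T$
is a smooth form.

Let $z\in\cD_W$, with orthogonal complement $z^\perp$ in $W_\RR$. The group
$\OO(z^\perp)\cong\OO(r')$ acts holomorphically and fixes~$z$. It acts on the
tangent space $z^\perp\otimes\CC\cong\CC^{r'}$ by the standard representation.
Suppose that a $(d,d)$-form $\sum a_{IJ}\,dt_I\wedge d\bar t_J$ on $\CC^{r'}$ is
invariant. Sign changes of the coordinates give $a_{IJ}=0$ for $I\neq J$, and
permutations show that the $a_{II}$ are all equal. The invariant forms thus
make up a line, which is spanned by~$\omega^d$. By homogeneity
$T=\kappa\,\omega^d$ for a constant~$\kappa$. Evaluating on $g\,\omega^r$, for a
bump function $g\ge0$, shows that $\kappa>0$.
\end{proof}

\begin{thm}\label{thm:limit}
There are orthogonal Shimura subvarieties $Z_j\subset Z_W$ of dimension $r$ and
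positive numbers $c_j\to0$ such that
\[
c_j\,[Z_j]\longrightarrow[\omega]^{d}\wedge[Z_W]
\qquad\text{in $H^{2(n-r)}(X,\RR)$.}
\]
\end{thm}

\begin{proof}
Fix representatives $\gamma_1,\gamma_2,\dots$ of $\Gamma/\Gamma_W$. For a test
form $\phi$ of degree $2r$ on $\cD$, let
$\phi_W=\sum_i(\gamma_i^*\phi)|_{\cD_W}$. This sum is finite by
Lemma~\ref{lem:finite}(ii), so $\phi_W$ is a test form on~$\cD_W$.
Lemma~\ref{lem:crofton} gives
\[
\mu(\widehat{\phi_W})=\kappa\,\delta_W(\omega^d\wedge\phi).
\]
On the other hand, for a rational $U\in\cP$ we have
\[
\nu_U(\widehat{\phi_W})
=\sum_{\gamma\in\Gamma/(\Gamma_W\cap\Gamma_U)}\int_{\cD_{\gamma U}}\phi
=m_U\,\delta_U(\phi),
\]
where $m_U=[\Gamma_U:\Gamma_U\cap\Gamma_W]$ is the number of subspaces in the
orbit $\Gamma_UW$. Each of them contains $U$, so $m_U$ is finite by
Lemma~\ref{lem:finite}(ii).

Take $U_j$ and $b_j$ as in Proposition~\ref{prop:single}. By (P2), one compact
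set $C$ meets all the $\cD_{U_j}$. Hence $m_{U_j}$ is at most the number of
$W'\in\Gamma W$ for which $\cD_{W'}$ meets $C$, a finite bound independent
of~$j$. The numbers $b_j'=b_jm_{U_j}/\kappa$ therefore tend to $0$, and
\[
b_j'\,\delta_{U_j}(\phi)\longrightarrow\delta_W(\omega^d\wedge\phi)
\qquad\text{for every test form $\phi$.}
\]
Put $Z_j=Z_{U_j}$ and $c_j=b_j'\,e_W/e_{U_j}$. Then $c_j\to0$, because
$e_{U_j}\ge1$. Choosing $\phi=\chi\eta$ as in~\eqref{eq:unfold}, we get
\[
c_j\int_{Z_j}\eta\longrightarrow\int_{Z_W}\omega^d\wedge\eta
\]
for every closed $2r$-form $\eta$ with compact support in~$X$. Poincar\'e
duality concludes the proof.
\end{proof}

\section{Accumulation rays of the cones}\label{sec:cones}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to check that the limit in Theorem~\ref{thm:limit} is non-zero. We
do so by pairing it with a closed semipositive form that is concentrated near a
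linear section of codimension~$2$ avoiding the boundary.

\begin{prop}\label{prop:nonzero}
Let $Z=Z_W$ have dimension $r'$, and let $2\le r\le r'$. Then
$[\omega]^{r'-r}\wedge[Z]\neq0$. In particular, every orthogonal Shimura
subvariety of dimension at least $2$ has non-zero class.
\end{prop}

\begin{proof}
Embed the Baily--Borel compactification $\overline X$ in $\PP^N$, and pick a
point $p\in Z$. Since $\partial=\overline X\setminus X$ has dimension at most
$1$ and does not contain $p$, there are two linear forms $s_0,s_1$ that vanish
at $p$ and have no common zero on~$\partial$. The function
\[
u=\log\frac{|s_0|^2+|s_1|^2}{|x_0|^2+\dots+|x_N|^2}
\]
on $\PP^N$ equals $-\infty$ at $p$, and on $\partial$ it is greater than some
real number~$b$.

Let $\beta=dd^c\log\sum_i|x_i|^2$ be the Fubini--Study form. Where $u$ is
finite, $\beta_1=\beta+dd^cu$ is the pull-back of the Fubini--Study form of
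$\PP^1$ under $[s_0:s_1]$. Thus $\beta_1\ge0$ and $\beta_1^2=0$. Choose a smooth
convex function $g\colon\RR\to\RR$ with $g'=0$ on $(-\infty,b-1]$ and $g'=1$ on
$[b,\infty)$. Then $g\circ u$ extends smoothly to $\PP^N$, and the closed form
\[
\alpha=\beta+dd^c(g\circ u)
=\big(1-g'(u)\big)\,\beta+g'(u)\,\beta_1+g''(u)\,du\wedge d^cu
\]
is semipositive. It equals $\beta$ near $p$, and $\alpha^2=0$ on $\{u>b\}$.

We pull $\alpha$ back along the holomorphic map $\cD\to X\subset\PP^N$. The form
$\eta=\alpha^2\wedge\omega^{r-2}$ on $X$ is closed, and it is supported in the
compact subset $\overline X\cap\{u\le b\}$ of~$X$. Its pairing with
$[\omega]^{r'-r}\wedge[Z]$ is
\[
\int_Z\alpha^2\wedge\omega^{r'-2}.
\]
The integrand is non-negative. The map $\cD_W\to\PP^N$ has discrete fibres, so
it is an immersion on a dense open set. At the points of this set whose image
is close to $p$, the integrand is positive. The pairing is therefore positive.
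\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:limit} provides orthogonal Shimura subvarieties $Z_j$ of
dimension $r$ and positive numbers $c_j\to0$ with
$c_j[Z_j]\to[\omega]^{r'-r}\wedge[Z]$. By Proposition~\ref{prop:nonzero} the
limit is non-zero. Hence $[Z_j]\ne0$ for large $j$, and
\[
\RR_{\ge0}\cdot[Z_j]\longrightarrow\RR_{\ge0}\cdot[\omega]^{r'-r}\wedge[Z].
\]
Since $c_j\to0$, the norms of the classes $[Z_j]$ tend to infinity. Along a
subsequence these classes are therefore pairwise different.
\end{proof}

\subsection{Comparison with the dynamical approach}

We close with two remarks on the scope of the argument.

\begin{rem}
The bound $r\ge2$, which replaces the range $r>(n+1)/2$ of~\cite{Z2}, cannot be
lowered in general. The Siegel threefold $\mathcal A_2$ is an orthogonal
Shimura variety with $H^4(\mathcal A_2,\RR)=0$, see~\cite{HT}, so its cone for
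$r=1$ contains no ray. Theorem~\ref{thm:limit} does hold for $r=1$, and it
gives an accumulation ray whenever its limit is non-zero.
\end{rem}

\begin{rem}
For unimodular lattices with $n>5$, \cite[Corollary~1.3]{Z2} also states a
converse in codimension~$2$: the rays of Theorem~\ref{thm:main} are the only
accumulation rays of $\cone{n-2}$. That assertion concerns all sequences of
subvarieties. It is deduced there from~\cite{CU}, and we do not reprove it.
\end{rem}

\begin{thebibliography}{BBFW}

\bibitem[BB]{BB} W.~L. Baily and A. Borel, \emph{Compactification of arithmetic
quotients of bounded symmetric domains}, Ann. of Math. \textbf{84} (1966),
442--528.

\bibitem[BBFW]{BBFW} I. Barros, P. Beri, L. Flapan and B. Williams, \emph{Cones
of Noether--Lefschetz divisors and moduli spaces of hyperk\"ahler manifolds},
arXiv:2407.07622.

\bibitem[BHC]{BHC} A. Borel and Harish-Chandra, \emph{Arithmetic subgroups of
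algebraic groups}, Ann. of Math. \textbf{75} (1962), 485--535.

\bibitem[BM]{BM} J.~H. Bruinier and M. M\"oller, \emph{Cones of Heegner
divisors}, J. Algebraic Geom. \textbf{28} (2019), 497--517.

\bibitem[CU]{CU} L. Clozel and E. Ullmo, \emph{\'Equidistribution de
sous-vari\'et\'es sp\'eciales}, Ann. of Math. \textbf{161} (2005), 1571--1588.

\bibitem[Fi]{Fi} A. Fiori, \emph{Sub-Shimura varieties for type $O(2,n)$},
J. Th\'eor. Nombres Bordeaux \textbf{30} (2018).

\bibitem[GK]{GK} G. van der Geer and T. Katsura, \emph{Note on tautological
classes of moduli of K3 surfaces}, Mosc. Math. J. \textbf{5} (2005);
arXiv:math/0505211.

\bibitem[GHS]{GHS} V. Gritsenko, K. Hulek and G.~K. Sankaran, \emph{Moduli of K3
surfaces and irreducible symplectic manifolds}, in Handbook of Moduli, Vol.~I,
International Press, 2013; arXiv:1012.4155.

\bibitem[HT]{HT} K. Hulek and O. Tommasi, \emph{The topology of $\mathcal A_g$
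and its compactifications}, with an appendix by O. Ta\"{\i}bi, in Geometry of
Moduli, Abel Symposia 14, Springer, 2018.

\bibitem[KM]{KM} V. Koziarz and J. Maubon, \emph{On the equidistribution of
totally geodesic submanifolds in locally symmetric spaces and application to
boundedness results for negative curves and exceptional divisors},
arXiv:1407.6561.

\bibitem[Ma]{Ma} F.~I. Mautner, \emph{Geodesic flows on symmetric Riemann
spaces}, Ann. of Math. \textbf{65} (1957), 416--431.

\bibitem[Mo]{Mo} C.~C. Moore, \emph{Ergodicity of flows on homogeneous spaces},
Amer. J. Math. \textbf{88} (1966), 154--178.

\bibitem[Ph]{Ph} R.~R. Phelps, \emph{Lectures on Choquet's Theorem}, 2nd ed.,
Lecture Notes in Math. 1757, Springer, 2001.

\bibitem[Sh]{Sh} A.~I. Shnirelman, \emph{Ergodic properties of eigenfunctions},
Uspekhi Mat. Nauk \textbf{29} (1974), no.~6, 181--182.

\bibitem[TT]{TT} S. Tayou and N. Tholozan, \emph{Equidistribution of Hodge
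loci~II}, Compos. Math. \textbf{159} (2023); arXiv:2103.15717.

\bibitem[Z1]{Z1} R. Zuffetti, \emph{Cones of special cycles of codimension $2$
on orthogonal Shimura varieties}, arXiv:2202.12610.

\bibitem[Z2]{Z2} R. Zuffetti, \emph{Cones of orthogonal Shimura subvarieties and
equidistribution}, Manuscripta Math. \textbf{175} (2024), 791--811;
arXiv:2208.07745.

\end{thebibliography}

\end{document}
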